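# The Sine-Gordon limit of the Landau–Lifshitz equation: finite-energy solutions, long times and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Laire and Gravejat justified the Sine-Gordon approximation of the Landau–Lifshitz equation with strong easy-plane anisotropy for smooth non-vanishing solutions on a short time interval. We prove it for all finite-energy weak solutions satisfying the energy inequality, in every dimension, on every bounded time interval, and in the strong energy topology. If the Sine-Gordon solution has $s$ additional derivatives, the error is $O(\varepsilon^{\min(2s/3,2)})$, and this rate is sharp. This holds for $s>0$, $s>1/4$ and $s>2/3$ in dimensions one, two and three, and above an explicit threshold in higher dimensions. In dimensions at most four, we also extend the lifespan of large smooth solutions from order one to $\varepsilon^{-c}$.

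## 1. Introduction

### 1.1 Setting

Fix $\sigma>0$ and $N\ge1$, and let $0<\varepsilon\le1$. Consider
$$\partial_tm+m\times(\Delta m-\sigma\varepsilon m_1e_1-\varepsilon^{-1}m_3e_3)=0,\qquad m:\mathbb R^N\times[0,\infty)\to\mathbb S^2 .$$
With $m(x,t)=M(\sqrt\varepsilon x,t)$ and $J=\operatorname{diag}(\sigma,0,\varepsilon^{-2})$, the equation and its energy become
$$\partial_tM=-\varepsilon\operatorname{div}(M\times\nabla M)+\varepsilon M\times JM,\qquad E_\varepsilon(M)=\frac12\int|\nabla M|^2+JM\cdot M .\tag{LL}$$
We write $\psi=\psi_\varepsilon=M_2+iM_1$ and $U_\varepsilon=M_3/\varepsilon$. If $\psi=|\psi|e^{i\Phi_\varepsilon}$ does not vanish, then $(U_\varepsilon,\Phi_\varepsilon)$ formally converges to a solution of
$$\partial_t\Phi=U,\qquad\partial_tU=\Delta\Phi-\tfrac\sigma2\sin2\Phi .\tag{SG}$$

For $s\ge0$, let $\mathcal X^s$ be the set of pairs with
$$\|(U,\Phi)\|_{\mathcal X^s}:=\|U\|_{H^s}+\|\nabla\Phi\|_{H^s}+\|\sin\Phi\|_2<\infty .$$
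For $N=1$ it contains the kinks. By [1, Theorem 3], each $(U^0,\Phi^0)\in\mathcal X^0$ generates a unique solution of (SG) with $(U,\Phi-\Phi^0)\in C(\mathbb R;L^2\times H^1)$. This solution conserves $E_{SG}=\frac12\int U^2+|\nabla\Phi|^2+\sigma\sin^2\Phi$.

### 1.2 Previous results

To my knowledge, the best result on this limit is that of de Laire and Gravejat [1, Theorem 1]; see also the survey [2]. Let $k>N/2+1$ be an integer. Call a datum *$k$-regular* if $U_\varepsilon^0\in H^{k+2}$, $\nabla\Phi^0_\varepsilon\in H^{k+1}$, $\sin\Phi^0_\varepsilon\in L^2$ and $\varepsilon|U^0_\varepsilon|<1$. Put
$$\mathcal K=\|U_\varepsilon^0\|_{H^k}+\varepsilon\|\nabla U_\varepsilon^0\|_{H^k}+\|\nabla\Phi_\varepsilon^0\|_{H^k}+\|\sin\Phi^0_\varepsilon\|_{H^k}.$$
If $C\varepsilon\mathcal K\le1$, they show that the smooth non-vanishing solution exists for $t\le1/(C\mathcal K^2)$. On an interval of this type, the error is bounded by a multiple of the initial error plus $\varepsilon^2$. This holds in $L^2$ for the phase, in $\mathcal X^0$ if $k\ge3$, and in $\mathcal X^{k-3}$ if $k>N/2+3$ and $(U^0,\Phi^0)\in\mathcal X^k$.

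Related limits were obtained by Shatah and Zeng [3] (wave regimes of Schrödinger maps) and by Capella, Melcher and Otto [4] (a wave-type limit for thin films with Gilbert damping).

### 1.3 New results

Let $M^0$ be $\mathbb S^2$-valued with finite energy. A *weak solution* is an $\mathbb S^2$-valued distributional solution of (LL) such that $M-M^0$ is weakly continuous from $[0,\infty)$ to $H^1$, vanishes at $t=0$, and
$$E_\varepsilon(M(t))\le E_\varepsilon(M^0)\qquad\text{for all }t\ge0 .$$
Weak solutions always exist (Section 2). They are not known to be unique, and $\psi$ may vanish and have vortices.

Let $S_\lambda$ be the Fourier multiplier $\chi(\xi/\lambda)$, where $\chi$ is smooth and radial, $0\le\chi\le1$, $\chi=1$ for $|\xi|\le1$, and $\chi=0$ for $|\xi|\ge2$. We measure the error at time $t$ by
$$d_\varepsilon(t)=\|\psi-e^{i\Phi}\|_2+\|\nabla\psi-i\psi\nabla\Phi\|_2+\|U_\varepsilon-U\|_2+\varepsilon\|\nabla(U_\varepsilon-S_{1/\varepsilon}U)\|_2 .$$
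If $\psi=|\psi|e^{i\Phi_\varepsilon}$ with $|\psi|\ge\frac12$, then $\|(U_\varepsilon-U,\Phi_\varepsilon-\Phi)\|_{\mathcal X^0}\le2d_\varepsilon$. So $d_\varepsilon$ controls the energy distance used in [1].

**Theorem 1 (energy space).** *Let $N\ge1$ and $(U^0,\Phi^0)\in\mathcal X^0$. Let $M_\varepsilon$ be any weak solutions, and let $\varepsilon\to0$.*

*(a) Suppose that $E_\varepsilon(M_\varepsilon^0)$ is bounded, $\psi^0_\varepsilon\to e^{i\Phi^0}$ in $L^2_{loc}$, and $U_\varepsilon^0\rightharpoonup U^0$ in $L^2$. Then $\psi_\varepsilon\to e^{i\Phi}$ in $L^2_{loc}$ and $U_\varepsilon\rightharpoonup U$ in $L^2$, locally uniformly in $t\ge0$.*

*(b) If $d_\varepsilon(0)\to0$, then $\sup_{[0,T]}d_\varepsilon\to0$ for every $T<\infty$.*

Define
$$s_1=0,\qquad s_2=\frac14,\qquad s_N=\frac{(N+1)(N-2)}{2N}\quad(N\ge3).$$

**Theorem 2 (rates).** *Let $s>s_N$ and $\gamma=\min(2s/3,2)$.*

*(a) Let $N\le4$ and $\|(U^0,\Phi^0)\|_{\mathcal X^s}\le K$. There is $C=C(N,\sigma,s,K)$ such that, for every $\varepsilon\in(0,1]$, every weak solution and every $t\ge0$,*
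$$d_\varepsilon(t)\le Ce^{Ct}\big(d_\varepsilon(0)+\varepsilon^\gamma\big).\tag{1}$$

*(b) For $N\ge5$, (1) holds on any interval $[0,T]$ on which $\|(U,\Phi)\|_{\mathcal X^s}+\|\sin2\Phi\|_{H^s}\le K$, with $C$ depending also on $T$.*

Data with $d_\varepsilon(0)=O(\varepsilon^\gamma)$ exist (Section 5). For such data and $N\le4$, the approximation is valid up to times $c\log(1/\varepsilon)$. Since $s_N<3$ for $N\le7$, the rate $\varepsilon^2$ requires only $s=3$ in those dimensions. The Landau–Lifshitz solution needs no regularity beyond finite energy.

**Theorem 3 (sharpness).** *Let $s_N<s\le3$. There are smooth Sine-Gordon data, depending on $\varepsilon$ and bounded in $\mathcal X^s$, and smooth data $M^0_\varepsilon$, such that $d_\varepsilon(0)=o(\varepsilon^{2s/3})$ while all corresponding weak solutions satisfy*
$$\liminf_{\varepsilon\to0}\varepsilon^{-2s/3}d_\varepsilon(t)\ge|\sin(t/4)|\qquad\text{for every }t>0 .$$

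The exponent $2$ cannot be exceeded either. Indeed $|\psi-e^{i\Phi}|\ge1-|\psi|\ge\frac12\varepsilon^2U_\varepsilon^2$, so $d_\varepsilon(t)=o(\varepsilon^2)$ forces $U(t)=0$.

**Theorem 4 (smooth solutions).** *Let $N\le4$, let $k>N/2+1$ be an integer, and let $K>0$. There are $c,C,\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, every $k$-regular datum with $\mathcal K\le K$ generates a smooth non-vanishing solution on $[0,\varepsilon^{-c}]$. If also $k\ge3$ and $\|(U^0,\Phi^0)\|_{\mathcal X^k}\le K$, then on this interval*
$$\|(U_\varepsilon-U,\Phi_\varepsilon-\Phi)(t)\|_{\mathcal X^{k-3}}\le Ce^{Ct}\big(\|(U^0_\varepsilon-U^0,\Phi^0_\varepsilon-\Phi^0)\|_{\mathcal X^{k-3}}+\varepsilon^2\big).$$

I do not claim that the thresholds $s_N$ for $N\ge2$, or the time scales, are optimal.

The main tool is Proposition 6. It uses the relative energy method of Dafermos [5]; see [6] for singular limits, [7] for Hamiltonian flows, and [8] for weak–strong uniqueness in micromagnetism. We form the relative energy in canonical coordinates with a *truncated relative phase*, and we control the set where the true phase may not exist by Sobolev's inequality. This permits comparison with approximate solutions of frequency up to $\varepsilon^{-2/3}$, obtained by smoothing in the manner of Bona and Smith [9].

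## 2. Preliminaries

**Existence of weak solutions.** This is essentially due to Sulem, Sulem and Bardos [10]. Here is a short construction that includes the energy inequality.

Put $\tilde M=(1-\tau\Delta)^{-1}M$. Then $\partial_tM=\varepsilon M\times(-\Delta\tilde M+JM)$ is an ODE in $M^0+L^2\cap L^\infty$. It preserves $|M|=1$ and the quantity
$$\frac12\int|\nabla\tilde M|^2+\tau|\Delta\tilde M|^2+JM\cdot M\le E_\varepsilon(M^0),$$
so its solution is global. Since $M=\tilde M-\tau\Delta\tilde M$, we have $\|M-\tilde M\|_2=O(\sqrt\tau)$ and $M\times\Delta\tilde M=\operatorname{div}(\tilde M\times\nabla\tilde M)$. Thus $\partial_t\tilde M$ is bounded in $H^{-1}$. As $\tau\to0$, Arzelà–Ascoli in $L^2_{loc}$ and lower semicontinuity give a weak solution.

**Weak formulations.** Any weak solution has $\partial_tM\in L^\infty_tH^{-1}$, hence $M-M^0\in C_tL^2$. For $\xi\in H^1\cap L^\infty$,
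$$\langle\partial_tM,\xi\rangle=-\varepsilon\int\nabla M:\nabla(M\times\xi)+JM\cdot(M\times\xi).\tag{2}$$
In components,
$$\begin{aligned}\partial_t\psi&=iU_\varepsilon\psi+i\varepsilon\operatorname{div}(M_3\nabla\psi-\psi\nabla M_3)+\varepsilon\sigma M_1M_3,\\ \partial_tU_\varepsilon&=\operatorname{div}\operatorname{Im}(\bar\psi\nabla\psi)-\sigma M_1M_2 .\end{aligned}\tag{3}$$

We have $E_\varepsilon(M^0)^{1/2}\lesssim d_\varepsilon(0)+E_{SG}^{1/2}$. The two energies bound the last three terms of $d_\varepsilon(t)$, and also $\|\partial_t(\psi-e^{i\Phi})\|_{H^{-1}}$. Using
$$\|y\|_2\lesssim\|y\|_{H^{-1}}+\|\nabla y\|_2,\tag{4}$$
we obtain the crude bound
$$d_\varepsilon(t)\lesssim(1+t)\big(d_\varepsilon(0)+E_{SG}^{1/2}\big).\tag{5}$$

**Lemma 5.** *(a) If $k\ge1$ is an integer with $k=1$ or $k\ge N/2$, then $\|\nabla e^{i\phi}\|_{H^{k-1}}\lesssim(1+\|\nabla\phi\|_{H^{k-1}})^k$.*

*(b) If $N\le4$, $s\ge0$ and $\|(U^0,\Phi^0)\|_{\mathcal X^s}\le K$, then $\|(U,\Phi)(t)\|_{\mathcal X^s}+\|\sin2\Phi(t)\|_{H^s}\le C(1+t)^C$.*

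*Proof.* (a) The case $k=1$ is clear. In general, a derivative of order $\ell\le k$ of $e^{i\phi}$ is bounded by a sum of products $\prod_j|\partial^{\alpha_j}\phi|$ with $|\alpha_j|\ge1$ and $\sum|\alpha_j|=\ell$. Apply Hölder's inequality and the embeddings $H^{k-|\alpha_j|}\subset L^{2\ell/|\alpha_j|}$, valid for $k\ge N/2$.

(b) Energy conservation bounds the $\mathcal X^0$ quantity, and (a) applies for every $k\ge1$. A polynomial bound in $\mathcal X^{k-1}$ therefore gives one for $\sin2\Phi$ in $H^k$. The linear wave energy estimate then gives one in $\mathcal X^{\min(k,s)}$. Induct on $k$. ∎

## 3. Proof of Theorem 1

(a) By the energy bound, (3) and Arzelà–Ascoli, along a subsequence $\psi_\varepsilon\to\psi_*$ in $L^2_{loc}$ and $U_\varepsilon\rightharpoonup U_*$ in $L^2$, locally uniformly in time. We have $|\psi_*|=1$ and $\nabla\psi_*\in L^\infty_tL^2$. The current $j=\operatorname{Im}(\bar\psi_*\nabla\psi_*)$ is weakly continuous in time, with $j(0)=\nabla\Phi^0$. Passing to the limit in (3) gives
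$$\partial_t\psi_*=iU_*\psi_*,\qquad\partial_tU_*=\operatorname{div}j-\tfrac\sigma2\operatorname{Im}\psi_*^2 .$$
Hence $\psi_*=e^{i\Phi_*}$, where $\Phi_*=\Phi^0+\int_0^tU_*$.

Since $\psi_*$ is unimodular and locally $H^1$ in space-time,
$$\partial_tj-\nabla U_*=2\operatorname{Im}(\partial_t\bar\psi_*\nabla\psi_*)=0 .$$
So $j=\nabla\Phi_*$, and $(U_*,\Phi_*)$ solves (SG). The function $\Phi_*-\Phi\in C_tL^2$ solves a wave equation with zero data and a source bounded by $\sigma|\Phi_*-\Phi|$. It vanishes by Duhamel's formula and Gronwall's lemma. The limit is thus unique, and the whole family converges.

(b) The operators $\varepsilon\nabla S_{1/\varepsilon}$ tend to zero uniformly on compact subsets of $L^2$. Hence $d_\varepsilon(0)\to0$ implies the hypotheses of (a), and also $E_\varepsilon(M^0_\varepsilon)\to E_{SG}$. If $t_\varepsilon\to t$, part (a) gives
$$(\nabla\psi_\varepsilon,\sqrt\sigma M_{\varepsilon,1},U_\varepsilon,\nabla M_{\varepsilon,3})(t_\varepsilon)\rightharpoonup(\nabla e^{i\Phi},\sqrt\sigma\sin\Phi,U,0)(t)\quad\text{in }L^2 .$$
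The squared norm on the left is at most $2E_\varepsilon(M_\varepsilon^0)$, and that on the right is $2E_{SG}$. So the convergence is strong.

Together with dominated convergence, this shows that the last three terms of $d_\varepsilon$, and $\|U_\varepsilon\psi_\varepsilon-Ue^{i\Phi}\|_2$, tend to zero uniformly on $[0,T]$. Integrating (3) in time gives $\psi_\varepsilon-e^{i\Phi}\to0$ in $H^{-1}$, uniformly on $[0,T]$. Inequality (4) then handles the first term of $d_\varepsilon$. ∎

## 4. A stability estimate for weak solutions

Let $\kappa=2/(N-2)$ if $N\ge3$, and let $\kappa>0$ be arbitrary if $N\le2$. Put $p=\max(2,N/2)$. By Sobolev's inequality,
$$\|z\|_{2+2\kappa}\lesssim\|z\|_{H^1},\qquad\int|b||z|^2\lesssim\|b\|_p\|z\|^2_{H^1}.\tag{6}$$

A *reference pair of frequency $\lambda\ge1$* on $[0,T]$ is a real pair $(V,\Theta)$ such that:

- $(V,\Theta)(0)\in\mathcal X^0$, and $V,\ \Theta-\Theta(0)\in C^1([0,T];L^2)$;
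- $W=(V,\nabla\Theta)$ has spatial Fourier support in $|\xi|\le2\lambda$;
- for some $\iota\in\{0,1\}$ and some function $f$,
$$\partial_t\Theta=V-\iota\varepsilon^2\Delta V,\qquad\partial_tV=\Delta\Theta-\tfrac\sigma2\sin2\Theta+f .$$

Define the following functions of time:
$$\begin{aligned}A&=1+\|W\|_\infty,\\ \mathcal N&=\varepsilon^2\|\varepsilon V\|^2_\infty\|V\|_{H^3}+\varepsilon^2\big\|(1+|W|)^2(|W|+|\nabla W|)\big\|_2,\\ \mathcal R&=\|f\|_2+\varepsilon\|\nabla f\|_2+\varepsilon^2\|V\|_{H^{3-\iota}}+\mathcal N,\qquad\mathcal R^*(t)=\sup_{[0,t]}\mathcal R .\end{aligned}$$
For a weak solution $M$, put $v=e^{-i\Theta}\psi$, $u=U_\varepsilon-V$, $w=\varepsilon u$, and
$$Z=|v-1|+|\nabla v|+|u|+|\nabla w|,\qquad D=\|v-1\|_2+\|\nabla v\|_2+\|u\|_2+\|\nabla w\|_2\simeq\|Z\|_2 .$$

**Proposition 6.** *There are $c_0,C_0>0$, depending only on $N,\sigma,\kappa$, with the following property. Let $L\ge1$ and $\Lambda>0$. Suppose that $A\le\lambda$ and $\|V\|_p\le L$ on $[0,T]$, and that*
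$$\lambda(\varepsilon+\Lambda^\kappa)\Big(1+\int_0^TA\,dt\Big)\le c_0,\tag{7}$$
$$C_0e^{C_0LT}\big(D(0)+\mathcal R^*(T)\big)\le\Lambda .\tag{8}$$
*Then $D(t)\le C_0e^{C_0Lt}\big(D(0)+\mathcal R^*(t)\big)$ on $[0,T]$.*

*Proof.* Note that $\varepsilon\le\varepsilon A\le\varepsilon\lambda\le c_0$. Until the last paragraph of the proof, we work on an initial time interval on which
$$\|v-1\|_{2+2\kappa}\le\Lambda .\tag{9}$$

**Step 1: canonical coordinates.** Let $\mathsf m(\phi,h)=(\sqrt{1-h^2}\sin\phi,\sqrt{1-h^2}\cos\phi,h)$. In these coordinates, with $\pi=(\nabla\phi,\nabla h)$, the energy density is
$$e(\phi,h,\pi)=\tfrac12G(h)\pi\cdot\pi+\frac{h^2}{2\varepsilon^2}+P(\phi,h).$$
Here $G=\operatorname{diag}(1-h^2,(1-h^2)^{-1})$ and $P=\frac\sigma2(1-h^2)\sin^2\phi$. We only use $e$ for $|h|\le\frac12$.

For an $\mathbb R^2$-valued function $\xi$, write $\underline\xi=(\xi,\nabla\xi)$. Put $\bar h=\varepsilon V$ and $Y=(\Theta,\bar h)$. Let $\bar e,\bar e',\bar e''$ denote $e$ and its derivatives at $\underline Y$.

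Let $(a,\beta/\varepsilon)$ be the variational derivative of $\int e$ at $Y$, so that $\int\bar e'[\underline\xi]=\int a\xi_1+\beta\xi_2/\varepsilon$. Explicitly,
$$\beta=V-\varepsilon^2\Delta V+n_1,\qquad-a=\Delta\Theta-\tfrac\sigma2\sin2\Theta+n_2,$$
where
$$\begin{aligned}n_1&=-\varepsilon\Big[\frac{\bar h^2\Delta\bar h}{1-\bar h^2}+\frac{\bar h|\nabla\bar h|^2}{(1-\bar h^2)^2}\Big]-\varepsilon^2V(|\nabla\Theta|^2+\sigma\sin^2\Theta),\\ n_2&=-\operatorname{div}(\bar h^2\nabla\Theta)+\tfrac\sigma2\bar h^2\sin2\Theta .\end{aligned}$$
The Hamiltonian vector field at $Y$ is $X=(\beta,-\varepsilon a)$. It satisfies
$$\int\bar e'[\underline X]=0 .\tag{10}$$

Bernstein's inequality gives $\|\nabla^jW\|_\infty\lesssim\lambda^jA$. Since $\varepsilon A\le\varepsilon\lambda\le c_0$, the formulas above yield $|\beta|\lesssim|V|+\varepsilon^2|\Delta V|$ and
$$|\nabla Y|+|\partial_t\Theta|\lesssim A,\qquad|a|+|\nabla X|\lesssim\lambda A,\qquad\|\beta\|_p\lesssim L .\tag{11}$$

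By the Gagliardo–Nirenberg inequalities, the bracket in $n_1$ has $H^1$ norm $\lesssim\|\bar h\|_\infty^2\|\bar h\|_{H^3}$. The first term of $n_2$ has frequencies at most $6\lambda$, so $\varepsilon\nabla$ acts boundedly on it. Estimating everything else pointwise, we get
$$\|n_1\|_{H^1}+\|n_2\|_2+\varepsilon\|\nabla n_2\|_2\lesssim\mathcal N .$$
Write the residual as $r=\partial_tY-X=(r_1,\varepsilon r_2)$. Then $r_1=(1-\iota)\varepsilon^2\Delta V-n_1$ and $r_2=f-n_2$, so
$$\|r\|_{H^1}+\|r_2\|_2\lesssim\mathcal R .\tag{12}$$

**Step 2: the truncated phase and the bad set.** Fix a real $F\in C_c^\infty(\mathbb C)$ with $F(z)=\arg z$ for $|z-1|\le\frac12$. Put
$$\theta=F(v),\qquad\zeta=(\theta,w).$$
Then $|\zeta|\lesssim1$ and $|\underline\zeta|\lesssim Z$ everywhere.

For a small absolute constant $\eta$, let $\mathcal G=\{|v-1|\le\eta\}$, and let $\mathcal B$ be its complement. We choose $\eta$ first and $c_0$ afterwards.

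On $\mathcal G$ we have $M_3^2=1-|v|^2\le2\eta$ and $M=\mathsf m(Y+\zeta)$. Identities between Sobolev functions on $\mathcal G$ may be differentiated in $x$ almost everywhere on $\mathcal G$. For $0\le\tau\le1$ and $\pi_\tau=\nabla Y+\tau\nabla\zeta$, we have on $\mathcal G$
$$|\bar h+\tau w|\le\tfrac12,\qquad|w||\pi_\tau|\le Cc_0|u|+(\sqrt{2\eta}+c_0)|\nabla\zeta| .\tag{13}$$

By Chebyshev's inequality, (6) and (9), $|\mathcal B|^{1/2}\lesssim\|v-1\|_{2+2\kappa}^{1+\kappa}\lesssim\Lambda^\kappa D$. Since $A\Lambda^\kappa\le c_0$, it follows that
$$A^2|\mathcal B|\lesssim c_0^2D^2,\qquad\int_{\mathcal B}(Z+A)\lesssim\Lambda^\kappa D^2 .\tag{14}$$

**Step 3: coercivity.** Let $e_M$ be the energy density of $M$. Define
$$\mathcal H=E_\varepsilon(M)-\int\bar e-\int(a\theta+\beta u)=\int\big(e_M-\bar e-\bar e'[\underline\zeta]\big).$$
On $\mathcal G$, the last integrand equals $\int_0^1(1-\tau)\,e''(\underline Y+\tau\underline\zeta)[\underline\zeta,\underline\zeta]\,d\tau$, where
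$$e''[\underline\zeta,\underline\zeta]=G\nabla\zeta\cdot\nabla\zeta+2wG'\pi_\tau\cdot\nabla\zeta+\tfrac12w^2G''\pi_\tau\cdot\pi_\tau+u^2+P''[\zeta,\zeta].\tag{15}$$
By (13), for small $\eta$ and $c_0$, this expression lies between $\frac12(|\nabla\zeta|^2+u^2)-C|v-1|^2$ and $CZ^2$. Also $v=\sqrt{1-M_3^2}\,e^{i\theta}$ on $\mathcal G$, so there
$$|\nabla v|\lesssim|\nabla\theta|+|M_3||\nabla M_3|\lesssim|\nabla\zeta|+|u|+|\bar h\nabla\bar h| .$$
The last term satisfies $\|\bar h\nabla\bar h\|_2\le\mathcal N$.

On $\mathcal B$, we have $cZ^2-CA^2\le e_M\le C(Z^2+A^2)$, $\bar e\lesssim A^2$, and $|\bar e'[\underline\zeta]|\lesssim AZ+A^2$. So the integrand lies between $\frac c2Z^2-CA^2$ and $C(Z^2+A^2)$.

Using (14) with $c_0$ small, we conclude that
$$\mathcal H\lesssim D^2,\qquad D^2\le C_1\big(\mathcal H+C_2\|v-1\|_2^2+C_2\mathcal N^2\big).\tag{16}$$

**Step 4: evolution of $\mathcal H$.** Let $g$ be the gradient of $m\mapsto F(e^{-i\Theta}(m_2+im_1))$ at $m=M$, and let $\vartheta=dF(v)[iv]$. Then $|g|+|\vartheta|\lesssim1$ and $|\nabla g|\lesssim Z+A$. On $\mathcal G$,
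$$g=\frac{M\times e_3}{1-M_3^2},\qquad\vartheta=1 .$$

The function $\int a\theta$ is absolutely continuous, with
$$\frac d{dt}\int a\theta=\int\theta\,\partial_ta+\langle\partial_tM,ag\rangle-\int a\vartheta\,\partial_t\Theta .$$
To justify this, write the time-integrated identity with $S_nM$ in place of $M$, and let $n\to\infty$. Then $\partial_tS_nM\to\partial_tM$ in $L^2_tH^{-1}$, and the corresponding functions $ag_n$ converge to $ag$ in $L^2_tH^1$ by dominated convergence.

Put
$$\Xi=M\times(\varepsilon ag+\beta e_3),\qquad q=\nabla M:\nabla\Xi+JM\cdot\Xi .$$
By (2), $\langle\partial_tM,ag+\varepsilon^{-1}\beta e_3\rangle=-\int q$. We also have
$$\frac d{dt}\int\bar e=\int a\,\partial_t\Theta+\beta\,\partial_tV,\qquad\int\theta\,\partial_ta+u\,\partial_t\beta=\int\bar e''[\underline X+\underline r,\underline\zeta].$$
Combining these identities with (10) and the energy inequality gives
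$$\mathcal H(t)\le\mathcal H(0)+\int_0^t\!\!\int\big(Q-\bar e''[\underline r,\underline\zeta]\big),\tag{17}$$
where
$$Q=q-\bar e'[\underline X]-\bar e''[\underline X,\underline\zeta]-(1-\vartheta)\,a\,\partial_t\Theta .$$

**Step 5: the right side of (17).** For $\xi=(\xi_1,\varepsilon\xi_2)$, the formula for $e$ and the bound $\varepsilon|\nabla Y|\lesssim1$ give
$$|\bar e''[\underline\xi,\underline\zeta]|\lesssim(|\nabla\xi|+|\xi_2|)Z+|\xi||\zeta| .\tag{18}$$
By (12), the residual therefore contributes at most $C\mathcal RD$.

On $\mathcal G$ we have $M\times e_3=\partial_\phi\mathsf m$ and $M\times g=-\partial_h\mathsf m$. Hence $\Xi=d\mathsf m(Y+\zeta)[X]$, and $q=e'(\underline Y+\underline\zeta)[\underline X]$. So on $\mathcal G$, $Q$ is a Taylor remainder:
$$Q=\int_0^1(1-\tau)\,e'''(\underline Y+\tau\underline\zeta)[\underline X,\underline\zeta,\underline\zeta]\,d\tau .$$
The singular term $h^2/(2\varepsilon^2)$ does not contribute to $e'''$. Differentiating (15) in the direction $\underline X$, and using (11), (13) and $|w|\le\varepsilon Z$, we get
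$$\begin{aligned}|Q|&\lesssim\sup_\tau\Big[\varepsilon|a|\big(|\nabla\zeta|+|w||\pi_\tau|\big)^2+|\nabla X||w|\big(|\nabla\zeta|+|w||\pi_\tau|\big)\Big]+|X||\zeta|^2\\&\lesssim\varepsilon\lambda AZ^2+|\beta||\zeta|^2\qquad\text{on }\mathcal G .\end{aligned}$$

On $\mathcal B$ we estimate each term separately. In $\nabla M:\nabla\Xi$, the term where the derivative hits the first factor of $\Xi$ vanishes. Also $|\Xi_3|\lesssim\varepsilon|a|$ and $|\nabla M|+|U_\varepsilon|\lesssim Z+A$. Therefore
$$|q|+|\bar e'[\underline X]|\lesssim(|\nabla X|+|a|)(Z+A)+\varepsilon|a|(Z+A)^2+|X| .$$
With (11), (18) and $|v-1|>\eta$, this gives
$$|Q|\lesssim\lambda A(Z+A)+\varepsilon\lambda AZ^2+|\beta||v-1|^2\qquad\text{on }\mathcal B .$$

Integrating these two bounds with (6) and (14), we obtain
$$\int|Q|\lesssim\Gamma D^2,\qquad\Gamma:=L+\lambda A(\varepsilon+\Lambda^\kappa).\tag{19}$$

**Step 6: the $L^2$ term and conclusion.** Let $y=\psi-e^{i\Theta}=e^{i\Theta}(v-1)$. It belongs to $L^\infty_tH^1$, and $\partial_ty\in L^\infty_tH^{-1}$. By (3),
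$$\frac12\frac d{dt}\|y\|_2^2\le\|y\|_2\big(\|U_\varepsilon-\partial_t\Theta\|_2+\varepsilon\sigma\|M_3\|_2\big)+\varepsilon\int|\nabla y|\,|M_3\nabla\psi-\psi\nabla M_3| .$$
The parenthesis is $\lesssim D+\mathcal R$. Moreover,
$$|\nabla y|\le(1+|W|)Z,\qquad|M_3\nabla\psi-\psi\nabla M_3|\lesssim Z+\varepsilon(|W|^2+|\nabla W|).$$
Hence $\frac d{dt}\|v-1\|_2^2\lesssim D^2+\mathcal RD$. Together with (16), (17) and (19), this yields
$$D(t)^2\lesssim D(0)^2+(1+t)\mathcal R^*(t)^2+\int_0^t\Gamma D^2 .$$
The function $D$ is bounded and measurable, and $\int_0^t\Gamma\le Lt+c_0$ by (7). Gronwall's lemma gives
$$D(t)\le Ce^{CLt}\big(D(0)+\mathcal R^*(t)\big)$$
as long as (9) holds.

It remains to remove the assumption (9). Although $D$ need not be continuous, $\|v-1\|_{2+2\kappa}$ is, because $y\in C_tL^2$ and $|y|\le2$. For $C_0$ large, (6) and (8) show that this norm is at most $\Lambda/2$ at $t=0$, and on every initial interval on which (9) holds. By continuity, (9) holds on all of $[0,T]$. ∎

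## 5. Proof of Theorem 2

Put $K(t)=1+\|(U,\Phi)(t)\|_{\mathcal X^s}+\|\sin2\Phi(t)\|_{H^s}$. In case (a), set $T=\infty$. In both cases,
$$K(t)\le C(1+t)^C,\qquad\|U(t)\|_p\le C\qquad(t\le T).$$
In (a), this follows from Lemma 5 and energy conservation, since $p=2$. In (b), it follows from the hypothesis and $H^s\subset L^{N/2}$.

Let $\delta=d_\varepsilon(0)+\varepsilon^\gamma$, and let $\tau>0$ be a small constant to be fixed. By (5), it suffices to prove (1) when $\delta$ is small and $t\le T_1:=\min(T,\tau\log(1/\delta))$.

Set $\lambda=\delta^{-1/s}$. From $\varepsilon^\gamma\le\delta$ we get
$$\varepsilon\le\lambda^{-3/2},\qquad\varepsilon^2\lambda^{(3-s)_+}\le\delta .\tag{20}$$
We use the reference pair $(V,\Theta)=(S_\lambda U,S_\lambda\Phi)$, for which $\iota=0$ and $f=\frac\sigma2(\sin2\Theta-S_\lambda\sin2\Phi)$. We have
$$\lambda\|\Phi-\Theta\|_2+\|\nabla(\Phi-\Theta)\|_2+\|U-V\|_2+\varepsilon\|\nabla(S_{1/\varepsilon}U-V)\|_2\lesssim K(t)\delta .$$
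Since $|\nabla v|=|\nabla\psi-i\psi\nabla\Theta|$, it follows that
$$|D(t)-d_\varepsilon(t)|\lesssim K(t)\delta .\tag{21}$$

**The bound $A\le\lambda$.** Since $s>s_N\ge N/2-1$, Bernstein's inequality gives $A\lesssim K(t)\lambda^{\alpha'}$ for some $\alpha'<1$. On $[0,T_1]$ we have $K(t)\le C(\log\lambda)^C$. So $A\le\lambda$ there, for small $\delta$.

**The residual.** Write
$$\tfrac2\sigma f=(\sin2\Theta-\sin2\Phi)+(1-S_\lambda)\sin2\Phi .$$
The first term has $H^1$ norm $\lesssim\|\nabla(\Theta-\Phi)\|_2+A\|\Theta-\Phi\|_2\lesssim K(t)\delta$. The second has $L^2$ norm $\lesssim K(t)\delta$. Its gradient has norm $\lesssim K(t)\lambda^{1-s}$, because $\|\sin2\Phi\|_{H^{\max(s,1)}}\lesssim K(t)$. Hence $\|f\|_2+\varepsilon\|\nabla f\|_2\lesssim K(t)\delta$.

By (20), $\varepsilon^2\|W\|_{H^3}\lesssim K(t)\delta$. It remains to bound the cubic terms $\varepsilon^2\|W_iW_jz\|_2$, where $z$ is a component of $W$ or $\nabla W$.

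- If $s\le1$, they are at most $\varepsilon^2A^2\|W\|_{H^1}\lesssim K(t)\varepsilon^2\lambda^{3-s}\le K(t)\delta$.
- If $s>1$, we use the product laws $H^s\cdot H^1\subset L^2$ and $H^s\cdot H^2\subset H^1$, valid since $s>N/2-1$. They give the bound $C\varepsilon^2K(t)^2\|W\|_{H^3}$.

Altogether, $\mathcal R\lesssim K(t)^3\delta$, and therefore
$$D(0)+\mathcal R^*(t)\le C(1+t)^C\delta .\tag{22}$$

**Condition (7).** We use the Strichartz estimates for the wave equation [11], combined with Bernstein's inequality. Let $P_\mu$ be a dyadic frequency projection and $I=[t_0,t_1]$. Then
$$\|P_\mu\nabla_{t,x}\phi\|_{L^q(I;L^\infty)}\lesssim\mu^{N/2-1/q}\big(\|P_\mu\nabla_{t,x}\phi(t_0)\|_2+\|P_\mu\Box\phi\|_{L^1(I;L^2)}\big)$$
for $q=\infty$ if $N=1$, for $q>4$ if $N=2$, and for $q>2$ if $N\ge3$.

Put $\nu_1=\frac12$, $\nu_2=\frac34$, and $\nu_N=\frac{N-1}2$ for $N\ge3$. Apply the estimate to $\Phi$ on intervals of length at most one, and sum over $1\le\mu\lesssim\lambda$. Frequencies below one are handled by Bernstein's inequality. For every $\alpha>\max(0,\nu_N-s)$, we obtain
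$$\int_0^{T_1}A\,dt\le C(\log\lambda)^C\lambda^\alpha .$$

We can choose such an $\alpha$ with
$$\alpha<\tfrac12,\qquad1+\alpha<s\kappa .$$
For $N\le2$, this only requires $s>\nu_N-\frac12=s_N$, since $\kappa$ is arbitrary. For $N\ge3$, it requires $s>N/2-1$ and $\frac{N+1}2-s<\frac{2s}{N-2}$. Both follow from $s>s_N$.

Fix $s'<s$ with $1+\alpha<s'\kappa$, and take $\Lambda=\lambda^{-s'}$. The left side of (7), on $[0,T_1]$, is at most
$$C(\log\lambda)^C\lambda^{1+\alpha}\big(\lambda^{-3/2}+\lambda^{-s'\kappa}\big),$$
which tends to zero with $\delta$.

**Condition (8).** We may take $L$ independent of $\delta$ and $\tau$. By (22), the left side of (8) is at most $C\delta^{1-C\tau}$, with $C$ independent of $\tau$. Fix $\tau$ so that $1-C\tau>s'/s$. Since $\Lambda=\delta^{s'/s}$, condition (8) holds for small $\delta$.

Proposition 6, (21) and (22) now give (1). ∎

**Well-prepared data.** For small $\varepsilon$, take $\lambda=\varepsilon^{-\gamma/s}$ and $M^0=\mathsf m(S_\lambda\Phi^0,\varepsilon S_\lambda U^0)$. Then $D(0)\lesssim\|\bar h(0)^2\|_{H^1}\lesssim\mathcal N(0)$, and the estimates above give $d_\varepsilon(0)\lesssim\varepsilon^\gamma$. For data only in $\mathcal X^0$, the same formula with $\lambda\to\infty$ slowly enough gives $d_\varepsilon(0)\to0$.

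## 6. Proof of Theorem 3

Let $\lambda=\varepsilon^{-2/3}$. Fix a real Schwartz function $\varphi$ with $\|\varphi\|_2=1$ and Fourier support in the unit ball. Take
$$U^0=\lambda^{-s}\varphi(x)\cos(\lambda x_1),\qquad\Phi^0=0,\qquad M^0_\varepsilon=\mathsf m(0,\varepsilon U^0).$$
The pairs $(U^0,\Phi^0)$ are bounded in $\mathcal X^s$, and $d_\varepsilon(0)\lesssim\varepsilon^2\|(U^0)^2\|_{H^1}\lesssim\lambda^{-2-2s}$.

For $\iota\in\{0,1\}$, let $\omega_\iota=\sqrt{(\sigma+|\xi|^2)(1+\iota\varepsilon^2|\xi|^2)}$, and define
$$\widehat V_\iota=\cos(t\omega_\iota)\,\widehat{U^0},\qquad\widehat\Theta_\iota=\frac{1+\iota\varepsilon^2|\xi|^2}{\omega_\iota}\sin(t\omega_\iota)\,\widehat{U^0}.$$
These are reference pairs with $f_\iota=\frac\sigma2\sin2\Theta_\iota-\sigma\Theta_\iota$.

The function $\widehat{U^0}$ is $O(\lambda^{-s})$ in $L^1\cap L^2$ and is supported in $\big||\xi|-\lambda\big|\le1$. So $W_\iota=O(\lambda^{-s})$ and $\Theta_\iota=O(\lambda^{-1-s})$ in $L^2\cap L^\infty$. In particular $\|f_\iota\|_{H^1}\lesssim\lambda^{-2-3s}$.

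For $\iota=1$ we find $D(0)+\mathcal R\lesssim\lambda^{-1-s}$. Apply Proposition 6 on a fixed time interval, with $\Lambda=\lambda^{-s}$. Its hypotheses hold for large $\lambda$, because $A$ and $\|V_1\|_p$ are bounded and $s\kappa>1$ (take $\kappa$ large if $N\le2$). Thus $M$ is at distance $D(t)=O(\lambda^{-1-s})$ from $(V_1,\Theta_1)$.

For $\iota=0$, the difference $\Phi-\Theta_0$ solves a wave equation with zero data and a source bounded by $\sigma|\Phi-\Theta_0|+|f_0|$. Hence $\|U-V_0\|_2+\|\Phi-\Theta_0\|_{H^1}=O(\lambda^{-2-3s})$.

Since also $\|1-|\psi|\|_2\le D$, these two estimates give
$$d_\varepsilon(t)\ge\|V_1-V_0\|_2+\|\nabla(\Theta_1-\Theta_0)\|_2-o(\lambda^{-s}).$$
On the support of $\widehat{U^0}$,
$$\omega_1-\omega_0=\tfrac12+O(\lambda^{-1}),\qquad\frac{|\xi|(1+\iota\varepsilon^2|\xi|^2)}{\omega_\iota}=1+O(\lambda^{-1}).$$
By Plancherel's theorem,
$$\|V_1-V_0\|_2^2+\|\nabla(\Theta_1-\Theta_0)\|^2_2=\big(4\sin^2(t/4)+o(1)\big)\|U^0\|_2^2 .$$
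Finally $\|U^0\|_2^2=\frac12\lambda^{-2s}$ and $\lambda^{-s}=\varepsilon^{2s/3}$. ∎

## 7. Proof of Theorem 4

We use two facts from [1].

**(i)** [1, Corollary 1]. A $k$-regular datum generates a unique maximal non-vanishing solution. It conserves the energy, retains any additional regularity, and depends continuously on the datum with a loss of one derivative. It continues as long as $\nabla U_\varepsilon$ and $\nabla\Phi_\varepsilon$ stay bounded and $\varrho:=1-\varepsilon^2U_\varepsilon^2\ge\frac12$.

**(ii)** Put $E^1=E_\varepsilon$ and, for $\ell\ge2$,
$$E^\ell=\frac12\sum_{|\alpha|=\ell-1}\int\frac{\varepsilon^2}\varrho|\nabla\partial^\alpha U_\varepsilon|^2+|\partial^\alpha U_\varepsilon|^2+\varrho|\nabla\partial^\alpha\Phi_\varepsilon|^2 .$$
Let $\Sigma_\ell=1+\sum_{j\le\ell}E^j$. For sufficiently smooth solutions with $\varrho\ge\frac12$, and for $2\le\ell\le k+1$,
$$\frac{dE^\ell}{dt}\le-\frac\sigma2\sum_{|\alpha|=\ell-1}\int\partial^\alpha U_\varepsilon\,\partial^\alpha(\varrho\sin2\Phi_\varepsilon)+C\varepsilon\Sigma_{k+1}^n,\tag{23}$$
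with $n=n(k)$. This is contained in the proof of [1, Proposition 5.1], together with the Sobolev embedding. The displayed integral is the term called $\mathcal I_{1,3}$ there, and every other term is estimated with a factor $\varepsilon$.

**Lifespan.** The new observation is that (23) is triangular up to $O(\varepsilon)$. Replacing $\varrho$ by $1$ in the integral only changes $C$ and $n$. For $N\le4$, Lemma 5(a) bounds $\|\sin2\Phi_\varepsilon\|_{H^{\ell-1}}$ by $C\Sigma_{\ell-1}^{(\ell-1)/2}$. Hence
$$\Sigma_1'=0,\qquad\Sigma_\ell'\le C\Sigma_\ell^{1/2}\Sigma_{\ell-1}^{(\ell-1)/2}+C\varepsilon\Sigma_{k+1}^n\qquad(2\le\ell\le k+1).$$
As long as $\varrho\ge\frac12$ and $\varepsilon\Sigma_{k+1}^n\le1$, induction on $\ell$ gives
$$\Sigma_{k+1}(t)\le C(1+t)^C .\tag{24}$$
If $c$ and $\varepsilon_0$ are small, (24) makes both conditions strict for $t\le\varepsilon^{-c}$. By continuity and (i), the solution exists and satisfies (24) on $[0,\varepsilon^{-c}]$.

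For general $k$-regular data, approximation and continuous dependence give the same bounds on compact subintervals of the lifespan, up to time $\varepsilon^{-c}$. The continuation criterion in (i) then applies again.

**Error.** Let $z=U_\varepsilon-U$ and $\varphi=\Phi_\varepsilon-\Phi$. Then
$$\partial_t\varphi=z+\varepsilon^2R^\Phi,\qquad\partial_tz=\Delta\varphi-\sigma\sin\varphi\,\cos(\Phi_\varepsilon+\Phi)+\varepsilon^2R^U .$$
Here $\varepsilon^2R^\Phi=n_1-\varepsilon^2\Delta U_\varepsilon$ and $\varepsilon^2R^U=n_2$, with $n_1,n_2$ from Section 4 evaluated at $(U_\varepsilon,\Phi_\varepsilon)$. By (24) and the Sobolev product laws,
$$\|R^\Phi\|_{H^{k-2}}+\|R^U\|_{H^{k-1}}\le C(1+t)^C .$$

Put $x_j=\|(z,\varphi)\|_{\mathcal X^j}$. The wave energy estimate, the bound $|\partial_t\sin\varphi|\le|\partial_t\varphi|$ and Gronwall's lemma give $x_0(t)\le Ce^{Ct}(x_0(0)+\varepsilon^2)$.

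By Lemma 5 and (24), the functions $\cos(\Phi_\varepsilon\pm\Phi)$ have gradients polynomially bounded in $H^k$. They therefore multiply $H^j$, $0\le j\le k$, with polynomially bounded norm. Since $\nabla\sin\varphi=\cos\varphi\,\nabla\varphi$, we get
$$\|\sin\varphi\,\cos(\Phi_\varepsilon+\Phi)\|_{H^j}\le C(1+t)^Cx_{j-1}\qquad(1\le j\le k-3).$$
The wave energy estimate in $H^j$ and induction on $j$ give $x_j(t)\le Ce^{Ct}(x_j(0)+\varepsilon^2)$ for all $j\le k-3$. ∎
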